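\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, enumerate}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

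\title[Monge-Amp\`ere equations on singular Stein spaces]{$C^{1,1}$ regularity for the complex Monge-Amp\`ere equation on singular Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the solution of the Dirichlet problem for the complex Monge-Amp\`ere equation on a strongly pseudoconvex domain in a Stein space is $C^{1,1}$ on the regular locus, and smooth wherever the density is positive. The singular set may have any dimension and may meet the boundary in any way. In particular, we obtain smooth K\"ahler-Einstein metrics with prescribed boundary potential around arbitrary log terminal singularities. The main new tool is a local second order boundary estimate for the degenerate equation, with a constant that is polynomial in the data. We also apply it to a class of weakly pseudoconvex domains.
\end{abstract}

\maketitle

\section{Introduction}

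On a smoothly bounded, strongly pseudoconvex domain $\Omega\subset\C^n$, the Dirichlet problem for the complex Monge-Amp\`ere operator asks for a plurisubharmonic (psh) function $u$ such that:
\[
\begin{cases}
\det(u_{i\ov j}) = f^n,\\
u|_{\p\Omega}=\vp.
\end{cases}
\]
When $\vp$ and $f\geq 0$ are smooth, its regularity is well understood. Bedford-Taylor \cite{BT} found a continuous solution, and showed that it is locally $C^{1,1}$ if $\Omega$ is a ball. Caffarelli-Kohn-Nirenberg-Spruck \cite{CKNS} proved that $u\in C^\infty(\ov\Omega)$ if $f>0$. Krylov \cite{Kr} proved that $u\in C^{1,1}(\ov\Omega)$ even if $f$ vanishes, which cannot be improved \cite{BF}.

The theory of singular K\"ahler-Einstein metrics \cite{EGZ1} leads to the same problem on a singular space. Let $X$ be a Stein space of dimension $n$, and let $\Omega=\{\varrho<0\}\Subset X$ be a domain cut out by a function $\varrho$ which is smooth and strictly psh near $\ov\Omega$. A typical example is the intersection of an analytic set with a ball. Given a volume form $\nu$ on the regular locus and a constant $\lambda\geq0$, one considers:
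\begin{equation}\label{DP}
\begin{cases}
(\ddbar u)^n = f^ne^{\lambda u}\nu \quad\text{on }\Omega_\reg,\\
u|_{\p\Omega}=\vp.
\end{cases}
\end{equation}
Continuous solutions were obtained by Wikstr\"om \cite{Wi} for $f=0$, and by Guedj-Guenancia-Zeriahi \cite{GGZ} for $\lambda=0$ and $L^p$ densities. H. Chen \cite{Ch} has recently treated right-hand sides depending on $u$, and proved local H\"older estimates. On compact varieties, and in big classes, solutions with smooth positive density are known to be smooth on the expected Zariski open set \cite{EGZ1,BLZ,GM}. For \eqref{DP} on a singular space, however, second order regularity has to our knowledge been established only when the singularities are isolated and $f>0$; see \cite{DFS,Fu,GT}.

The obstacle lies at the boundary. A Stein space has no compact subvarieties of positive dimension, so a non-isolated singularity in $\Omega$ always reaches $\p\Omega$. After resolving singularities, the Levi form of the boundary degenerates along the exceptional divisor, and the boundary need not even be smooth. The usual boundary estimates then fail, and with them the global maximum principle that gives interior regularity.

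Chu-McCleerey \cite{CM} faced a related degeneration for geodesics of singular K\"ahler metrics, and our starting point is their way around it. Suppose that positivity is lost only along the poles of the potential $\psi$ of a K\"ahler current. Then a boundary estimate which blows up like a power of $e^{-\psi}$ is enough, even if the poles meet the boundary, because the interior estimate can absorb any such power. Their bound for the double normal derivative needs a weakly pseudoconcave boundary, as in \cite{Bou,CTW,Yu}. Our boundary has the opposite sign, and the boundary data are arbitrary.

Our main technical result, Theorem \ref{main}, is a weighted $C^{1,1}$ estimate for boundaries that are strongly pseudoconvex away from the poles of $\psi$. It rests on a local inequality, Proposition \ref{boundary}. If $\Lambda$ bounds the data and the gradient near a boundary point $p$, and $K$ bounds the Hessian there, then:
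\[
|D^2u(p)|\leq \Lambda^{N}K^{47/48},\qquad N=N(n).
\]
What matters is that the constant is polynomial in $\Lambda$ while the exponent of $K$ is fixed. To apply this on $X$ we need a weight that also detects the points where the boundary fails to be smooth. We show that the logarithm of Fefferman's determinant of $\varrho$ is quasi-psh on a resolution, and it does exactly that.

To state the outcome, put:
\[
\Omega^*:=\Omega_\reg\cup\{x\in\p\Omega\cap X_\reg\ |\ d\varrho(x)\neq0\}.
\]
The admissible volume forms are defined in Section \ref{background}. They include the volume form of any Hermitian metric on $X$, and the canonical volume forms of a log terminal space.

\begin{theorem}\label{stein}
Let $X$ be a reduced, locally irreducible Stein space of dimension $n\geq2$, let $\Omega=\{\varrho<0\}\Subset X$ be a strongly pseudoconvex domain, and let $\nu$ be an admissible volume form. Let $\lambda\geq0$, and let $\vp$ and $f\geq0$ be smooth near $\ov\Omega$. Then \eqref{DP} has a unique solution $u$ which is bounded, continuous and psh on $\Omega_\reg$, and:
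\[
u\in C^{1,1}_{\mathrm{loc}}(\Omega^*)\cap C^\infty(\Omega^*\cap\{f>0\}).
\]
\end{theorem}

No assumption is made on how $\p\Omega$ meets the singular set, or on the critical points of $\varrho$. The next statement applies in particular to a small neighborhood of any log terminal singularity, isolated or not.

\begin{corollary}\label{KE}
Suppose in addition that $X$ is normal with log terminal singularities, and that a multiple of $K_X$ is trivial near $\ov\Omega$. For every $\lambda\geq0$ and every smooth $\vp$, there is a bounded psh function $u$ on $\Omega_\reg$ with boundary values $\vp$, smooth on $\Omega^*$, such that $\ddbar u$ is a K\"ahler metric with $\mathrm{Ric}(\ddbar u)=-\lambda\ddbar u$.
\end{corollary}

Theorem \ref{main} also applies to some weakly pseudoconvex domains in $\C^n$. On domains of finite type, solutions are known to be H\"older continuous \cite{Co,Li}, while Bharali-Masanta \cite{BM} showed that smooth data do not in general give $C^{1,1}$ solutions. We can locate the failure when the weakly pseudoconvex points lie in an analytic set:

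\begin{theorem}\label{weak}
Let $\Omega\subset\C^n$, $n\geq 2$, be a smoothly bounded pseudoconvex domain. Let $h:\ov\Omega\to\C^m$ be Lipschitz, holomorphic in $\Omega$ and not identically zero, and suppose that the least eigenvalue of the Levi form of $\p\Omega$ is at least $c|h|^k$, for some $c>0$ and $k\geq1$. For $\vp,f\in C^\infty(\ov\Omega)$ with $f\geq0$, let $u$ be the supremum of the locally bounded psh functions $w$ such that:
\[
(\ddbar w)^n\geq f^n(\ddbar|z|^2)^n,\qquad \limsup_{z\to\zeta}w(z)\leq\vp(\zeta)\ \text{ for all }\zeta\in\p\Omega.
\]
Then $u\in C^{1,1}_{\mathrm{loc}}(\ov\Omega\setminus\{h=0\})$. On this set $u$ solves the equation, takes the boundary values $\vp$, and is smooth where $f>0$.
\end{theorem}

This covers the complex ellipsoids $\sum|z_j|^{2m_j}<1$, with $h=z_1\cdots z_n$. By the \L ojasiewicz inequality, it also covers every real analytic pseudoconvex domain with finitely many weakly pseudoconvex points, and for these $u$ is $C^{1,1}$ away from those points.

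\begin{remark}
The singular set must be excluded in Theorem \ref{stein}. On $\C^n/\mathbb{Z}_k$, embedded in $\C^N$ by the Veronese map, the flat metric has potential $|z|^{2/k}$, which is not Lipschitz if $k\geq3$. We do not treat $\lambda<0$, nor general domains of finite type.
\end{remark}

Section \ref{background} fixes notation, lists the results we quote, and records a variation formula. Theorem \ref{main} is proved in Section \ref{estimates}. In Section \ref{applications} we deduce the results stated above. The appendix contains the computation for Fefferman's determinant.

\section{Background and Notation}\label{background}

We identify real $(1,1)$-forms with Hermitian forms. For a function $w$ on $\C^n$ and constant vectors $\xi,\eta\in\C^n$, we write $w_\eta=w_i\eta^i$, $w_{\xi\eta}=w_{ij}\xi^i\eta^j$, $w_{\xi\ov\eta}=w_{i\ov j}\xi^i\ov{\eta^j}$, and so on. The letter $D$ is reserved for real derivatives on $\C^n=\R^{2n}$. Thus $D_\eta w=2\re w_\eta$ for real $w$, and $D^2w$ is the real Hessian. We put $\Sing(\psi):=\{\psi=-\infty\}$.

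A function on $X$ is smooth, or strictly psh, if it is locally the restriction of such a function under an embedding into $\C^N$. Let $X'\Subset X$ be a neighborhood of $\ov\Omega$ on which $\varrho$ is defined and $\Omega=\{\varrho<0\}$, and put $\beta:=\ddbar\varrho$. We shrink $X'$ when convenient. By \cite{Hi} there is a composition of blow-ups $\pi:Y\to X'$, biholomorphic over $X'_\reg$, such that $Y$ is smooth and the preimage $E=\bigcup E_j$ of the singular set is a simple normal crossings divisor. We identify $Y\setminus E$ with $X'_\reg$ and omit pull-backs.

Let $s_j$ be defining sections of the $E_j$. There are Hermitian metrics with $|s_j|\leq1$, and small constants $c_j>0$, such that:
\begin{equation}\label{chi}
\chi:=\varrho+\sum_jc_j\log|s_j|^2\quad\text{satisfies}\quad\ddbar\chi=\omega\ \text{ on }Y\setminus E,
\end{equation}
where $\omega$ is a K\"ahler form on $Y$. The $n\times n$ minors of $d\pi$ have no common zero outside $E$. The Nullstellensatz therefore bounds $\beta^n/\omega^n$ from below by a multiple of a power of $\prod|s_j|$. Since $\beta\leq C\omega$, we get, as in \cite[Section 4]{CM}:
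\begin{equation}\label{beta}
\beta\geq c\prod_j|s_j|^{k}\,\omega\quad\text{for some }c,k>0.
\end{equation}
We call $\nu$ \emph{admissible} if, on some such resolution:
\[
\nu=\mu\,\omega^n,\qquad\mu=\mu_0\prod_j|s_j|^{2a_j},\qquad a_j>-1,
\]
with $\mu_0$ smooth and positive. The volume form of a Hermitian metric on $X$ is admissible, as one sees by taking $\pi$ to principalize the ideal of minors. If $\sigma$ generates $rK_X$ and $X$ is log terminal, then $|\sigma|^{2/r}$ is admissible by definition. By \eqref{beta}, an admissible $\nu$ has density in $L^p(\beta^n)$ for some $p>1$.

Besides the Bedford-Taylor theory and standard elliptic regularity, we use three results.
\begin{enumerate}[(I)]
\item \cite[Theorem A]{GGZ} For $X$ and $\Omega$ as in Theorem \ref{stein}, $\vp$ continuous and $0\leq f_0\in L^p(\beta^n)$ with $p>1$, there is a psh function $w\in C(\ov\Omega)$ with $(\ddbar w)^n=f_0\beta^n$ and $w|_{\p\Omega}=\vp$.
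\item \cite[Theorem 1.1]{GL} On a compact Hermitian manifold with smooth boundary, consider $(\theta+\ddbar u)^n=\Psi(z,u)\omega^n$ with smooth data and $\Psi>0$. If there is a smooth subsolution $\underline u$ with $\theta+\ddbar\underline u>0$, then there is a smooth solution $u$ with $\theta+\ddbar u>0$ and the same boundary values.
\item \cite[Proposition 1.3]{EGZ2} Let $w$ be locally bounded and psh, with $(\ddbar w)^n\geq dV$ for a continuous volume form $dV\geq 0$. If $q$ is smooth and $w-q$ has a local maximum at $x$, then $\ddbar q\geq0$ and $(\ddbar q)^n\geq dV$ at $x$.
\end{enumerate}

We will differentiate the equation along holomorphic vector fields. This device goes back to the use of automorphisms in \cite{BT} and to Krylov's quasi-derivatives \cite{Kr}. Let $U$ be smooth and strictly psh on an open set of $\C^n$, with:
\begin{equation}\label{local}
\det(U_{i\ov j})=F^ne^{\lambda U},\qquad F>0,\quad\lambda\geq0.
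\end{equation}
We write $g=(U_{i\ov j})$, $L=g^{i\ov j}\p_i\p_{\ov j}$ and $\cF=\sum_ig^{i\ov i}$. By the arithmetic-geometric mean inequality:
\begin{equation}\label{amgm}
1/F\leq e^{\lambda U/n}\cF.
\end{equation}
For a holomorphic vector field $Z$ with Jacobian matrix $Z'$, put $\|Z\|:=|Z|+|Z'|$, evaluated at the point under consideration.

\begin{lemma}\label{variation}
For every holomorphic vector field $Z$:
\begin{align*}
L(D_ZU)&=\lambda D_ZU+nD_ZF/F+2\re\tr\, Z',\\
L\big(D^2U(Z,Z)\big)&\geq\lambda D^2U(Z,Z)-C_n(1+\lambda|DU|)\frac{F+|DF|+|D^2F|}{F}\|Z\|^2.
\end{align*}
\end{lemma}

\begin{proof}
For small real $t$, the function $U_t(z):=U(z+tZ(z))$ is psh. The determinant of its complex Hessian is $\Phi_t^n$, where:
\[
\Phi_t=F(z+tZ)\,|\det(I+tZ')|^{2/n}\,e^{\lambda U_t/n}.
\]
Hence $LU_t\geq n\Phi_t/\Phi_0$, with equality at $t=0$. So the first $t$-derivatives of the two sides agree at $t=0$, and the second derivatives satisfy the same inequality. The first two derivatives of $U_t$ are $D_ZU$ and $D^2U(Z,Z)$. It remains to expand those of $\Phi_t$, dropping the non-negative term in $(\lambda D_ZU)^2$.
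\end{proof}

Finally, let $H$ be a Hermitian metric near $x$, and let $Z_0$ be holomorphic with $Z_0(x)\neq0$. Let $\ell$ be the complex linear function of $z-x$ with $d\ell=-\p\log H(Z_0,\ov{Z_0})$ at $x$. We call $Z:=e^\ell Z_0$ the \emph{normalization} of $Z_0$ for $H$. The function $H(Z,\ov Z)$ has a critical point at $x$, and $\re\ell$ is pluriharmonic. So for any function $w$ and any $p>0$, we have at $x$:
\begin{equation}\label{twist}
H(Z,\ov Z)^p\,L\Big(\frac{w}{H(Z,\ov Z)^p}\Big)=Lw-p\,w\,L\log H(Z_0,\ov{Z_0}).
\end{equation}

\section{$C^{1,1}$-Estimates for Degenerating Pseudoconvex Boundaries}\label{estimates}

The following a priori estimate is the core of the paper.

\begin{theorem}\label{main}
Let $(Y^n,\omega)$ be a K\"ahler manifold, $Y_0\Subset Y$, and $B\geq1$. Let $\varrho,\vp$ be smooth functions on $Y$ with $C^4$ norms at most $B$, such that $M:=\{\varrho\leq0\}\subset Y_0$ and $d\varrho\neq0$ on $\{\varrho=0\}$. Let $u\in C^\infty(M)$ solve:
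\begin{equation}\label{ma}
\begin{cases}
g^n=F^ne^{\lambda u}\omega^n,\qquad g:=\e\omega+\ddbar u>0,\\
u|_{\p M}=\vp,
\end{cases}
\end{equation}
where $0\leq\e\leq1$, $0\leq\lambda\leq B$, $F>0$ and $|u|\leq B$. Suppose that $\psi:M\to[-\infty,-1]$ is continuous, and that away from $\Sing(\psi)$ it is smooth and satisfies:
\begin{enumerate}[(a)]
\item $\ddbar\psi\geq\omega$ and $(\ddbar\psi)^n\geq2^ng^n$;
\item $|\nabla\psi|+F+|\nabla F|+|\nabla^2F|\leq e^{-B\psi}$;
\item on $\p M$, $|d\varrho|\geq e^{B\psi}$, and $\ddbar\varrho\geq e^{B\psi}\omega$ on $\ker\p\varrho$.
\end{enumerate}
Then there is a constant $A$, depending only on $B$ and $(Y,Y_0,\omega)$, such that:
\[
|\nabla u|+|\nabla^2u|\leq e^{-A\psi}\quad\text{on }M.
\]
\end{theorem}

The proof has four parts. We first pass to small balls around boundary points, on which all of the data are bounded by a power of $e^{-\psi}$. We then bound the gradient, by a version of the arguments of \cite{Bl,PS,CM}. The third part is the boundary Hessian estimate. It follows the scheme of Krylov \cite{Kr}, in the form given by Ivochkina-Trudinger-Wang \cite{ITW}, in which the double normal derivative is reduced to a ``weak interior estimate''. The new point is a local proof of such an estimate with a fixed power gain. Last, we give a short proof of the weighted interior estimate of \cite{CTW} in the form that we need, and close the argument.

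We begin with the local setting. Let $\B_R$ be the closed ball of radius $R$ about $0\in\C^n$. Given a function $\rho$, put $\B_R^+:=\B_R\cap\{\rho\geq0\}$ and $\Sigma:=\{\rho=0\}$. For $\Lambda\geq2$, we say that a smooth solution $U$ of \eqref{local} on $\B^+_{1/\Lambda}$ is \emph{of size} $\Lambda$ if $U=\vp$ on $\Sigma$ and:
\begin{equation}\label{size}
\begin{gathered}
\rho(0)=0,\qquad|D\rho|\geq\Lambda^{-1},\qquad-\ddbar\rho\geq\Lambda^{-1}I\quad\text{on }\B_{1/\Lambda},\\
\|\rho\|_{C^4},\ \|\vp\|_{C^4},\ \|F\|_{C^2},\ \lambda,\ |U|,\ e^{\lambda U}\leq\Lambda.
\end{gathered}
\end{equation}
A constant is \emph{controlled} if it is at most $\Lambda^N$, for some $N$ depending only on $n$.

\begin{proof}[Proof of Theorem \ref{main}]
Constants $C,B_1,B_2,\dots$ depend only on $B$ and $(Y,Y_0,\omega)$, unless we say otherwise. Around each point of $M$ we use holomorphic normal coordinates on a ball of fixed radius, in which $\omega=\ddbar\phi$ and the derivatives of $\phi$ are uniformly bounded. Then $U:=u+\e\phi$ solves \eqref{local}, after multiplying $F$ by a smooth function which is uniformly positive and has bounded derivatives. Also, $\cF$ is comparable to $\tr_g\omega$. By (a) we have $\tr_g\ddbar\psi\geq2n$, so the function:
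\[
\ti u:=u-\psi+B\geq1
\]
satisfies:
\begin{equation}\label{super}
L\ti u\leq n-\tr_g\ddbar\psi\leq-\tfrac12\tr_g\omega\leq-\cF/C.
\end{equation}

\begin{lemma}\label{localize}
Let $p\in\p M\setminus\Sing(\psi)$. In coordinates centered at $p$, the function $U$ is of size $\Lambda=e^{-B_1\psi(p)}$, and $|\psi-\psi(p)|\leq1$ on $\B^+_{1/\Lambda}=M\cap\B_{1/\Lambda}$.
\end{lemma}

\begin{proof}
Put $\theta:=e^{B\psi(p)}$ and $\rho:=-\varrho-N\varrho^2$, with $N=C\theta^{-3}$. By (c), for $C$ large we have at $p$:
\[
-\ddbar\rho=\ddbar\varrho+2N\sqrt{-1}\p\varrho\wedge\ov\p\varrho\geq\theta I/C.
\]
Since $\|\rho\|_{C^4}\leq C\theta^{-3}$, the first line of \eqref{size} holds on a ball whose radius is a fixed power of $\theta$. On such a ball $\p M$ is a graph of small slope, so every point of $M$ near $p$ is joined to $p$ by a path in $M$ of comparable length. By (b), $e^{B\psi}$ is $B$-Lipschitz along these paths. Thus $|\psi-\psi(p)|\leq1$ after shrinking the ball, and the second line of \eqref{size} follows from (b). Constant factors are absorbed by increasing $B_1$, because $\psi\leq-1$.
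\end{proof}

\begin{lemma}\label{gradient}
We have $|\nabla u|\leq e^{-B_2\psi}$ on $M$.
\end{lemma}

\begin{proof}
Suppose first that $U$ is of size $\Lambda$, and consider the functions:
\[
\vp\pm(A_1\rho+2\Lambda^3|z|^2).
\]
They lie above and below $U$ on $\p\B^+_{1/\Lambda}$. For a large controlled $A_1$, the upper one has negative definite complex Hessian, and the lower one has complex Hessian at least $2\Lambda^2I$. As $\det g\leq\Lambda^{n+1}$, they lie above and below $U$ throughout $\B^+_{1/\Lambda}$. All three functions agree at $0$, so $|DU(0)|$ is controlled. By Lemma \ref{localize}, $|\nabla u|\leq e^{-B_3\psi}$ on $\p M$.

Now let $G(s):=As-1/s$, with $A$ large, and let $x$ be a maximum point of $Q:=e^{-G(\ti u)}|\nabla u|$. Since $Q$ vanishes on $\Sing(\psi)$, it suffices to show that $|\nabla u|\leq C_Ae^{-B_4\psi}$ at $x$, with $B_4$ independent of $A$, and then to take $A\geq B_4$. We may assume that $x$ is an interior point outside $\Sing(\psi)$.

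Choose a constant vector $\xi$, of unit length at $x$, with $D_\xi u(x)=|\nabla u|(x)$. Let $Z=e^\ell\xi$ be its normalization for $H:=e^{2G(\ti u)}\omega$. Then $D_Zu/H(Z,\ov Z)^{1/2}$ has a local maximum at $x$. By \eqref{twist} and \eqref{super}, for $A$ large:
\[
0\geq L(D_Zu)+|\nabla u|\big(\cF+2\ti u^{-3}|\p\ti u|_g^2\big).
\]
From here on, $C$ may depend on $A$. We have $Z'=\xi\otimes d\ell$, with $d\ell=-2G'\p\ti u$ at $x$. Hence $|\tr\,Z'|\leq C|\nabla\ti u|$ and:
\[
|L(D_Z\phi)|\leq C\cF+C\sqrt\cF\,|d\ell|_g\leq C(\cF+|\p\ti u|_g^2).
\]
Also $\lambda D_ZU\geq-C$. Lemma \ref{variation}, \eqref{amgm} and (b) now give:
\[
|\nabla u|\big(\cF+2\ti u^{-3}|\p\ti u|_g^2\big)\leq Ce^{-B\psi}\cF+C|\p\ti u|_g^2+C(1+|\nabla\ti u|).
\]
Note that $\ti u\leq Ce^{-\psi}$. So we are done unless $|\nabla u|$ exceeds a large multiple of $e^{-B\psi}\ti u^3$. In that case $|\nabla\ti u|$ is comparable to $|\nabla u|$, and the last display gives:
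\[
\cF+\ti u^{-3}|\p\ti u|_g^2\leq C.
\]
The bound on $\cF$ and \eqref{ma} imply $g\leq Ce^{-nB\psi}\omega$. Therefore $|\nabla\ti u|^2\leq Ce^{-nB\psi}\ti u^3$, which is a bound of the required form.
\end{proof}

We come to the boundary Hessian estimate. The statement is purely local, and involves no lower bound on $F$.

\begin{proposition}\label{boundary}
Let $U$ be of size $\Lambda$, and suppose that $|DU|\leq\Lambda$ and $|D^2U|\leq K$ on $\B^+_{1/\Lambda}$, where $K\geq1$. Then:
\[
|D^2U(0)|\leq\Lambda^NK^{47/48},\qquad N=N(n).
\]
\end{proposition}

\begin{proof}
In this proof $C$, $1/c$ and the implied constants are controlled. We may assume that $K$ exceeds any given controlled constant. By Lemma \ref{variation} and \eqref{amgm}, we have $\cF\geq c$ and:
\begin{equation}\label{var}
\begin{split}
|L(D_ZU)|&\leq C\|Z\|\cF,\\
L\big(D^2U(Z,Z)\big)&\geq\lambda D^2U(Z,Z)-C\|Z\|^2\cF.
\end{split}
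\end{equation}

Write $z=(x',y)\in\R^{2n-1}\times\R$, with $y=\mathrm{Im}\,z_n$. After a unitary change of coordinates, there is $R\geq c$ such that on $\B_{2R}$ the hypersurface $\Sigma$ is a graph $y=\gamma(x')$ with $D\gamma(0)=0$, $|D\gamma|\leq1$ and $\|\gamma\|_{C^4}\leq C$. We arrange that $\rho_0:=y-\gamma(x')$ has the same sign as $\rho$. Put $v:=U-\vp$, and let $m:=v_y|_\Sigma$. Then $Dv=m\,D\rho_0$ on $\Sigma$.

For $q\in\Sigma$, we use the barrier:
\[
b_q:=|z-q|^2+2\Lambda\rho,\qquad Lb_q\leq-\cF.
\]
Let $w$ be a function on $\B^+_{2R}\cap\{|z-q|\leq c\}$, and let $A>0$. Comparing $w$ with $CAb_q$ gives the following principle:
\begin{equation}\label{hopf}
\left.\begin{gathered}
Lw\geq-A\cF,\quad w\leq A,\\
w\leq A|z-q|^2\text{ on }\Sigma,\quad w(q)=0
\end{gathered}\right\}\ \Longrightarrow\ w_y(q)\leq CA.
\end{equation}

\bigskip
\noindent
{\bf Step 1.} Tangential and mixed derivatives.

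\medskip

Let $q\in\Sigma\cap\B_R$, and let $\tau$ be a real tangent vector to $\Sigma$ at $q$ with $|\tau|\leq2$. Since $v=0$ on $\Sigma$:
\begin{equation}\label{tt}
D^2v(\tau,\tau)=m\,D^2\rho_0(\tau,\tau)\quad\text{at }q.
\end{equation}
Choose $e_0\in\C^n$ with $\p\rho_0(e_0)=1$ at $q$ and $|e_0|\leq C$. Define the affine holomorphic field:
\[
T(z):=\tau-\big(\p(D_\tau\rho_0)(q)\cdot(z-q)\big)e_0.
\]
Then $D_T\rho_0$ vanishes at $q$ together with its differential, so:
\begin{equation}\label{T}
|D_T\rho_0|\leq C|z-q|^2.
\end{equation}
On $\Sigma$ we have $D_Tv=mD_T\rho_0$. By \eqref{var}, we can apply \eqref{hopf} to $\pm D_Tv$, and we find $|D^2v(\tau,\p_y)|\leq C$ at $q$. Together with \eqref{tt}, this shows that on $\Sigma\cap\B_R$:
\begin{equation}\label{mixed}
|D^2v(\tau,\cdot)|\leq C,\qquad|Dm|\leq C.
\end{equation}
Splitting an arbitrary vector $\xi$ into a tangent vector and a multiple of $\p_y$, we deduce:
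\begin{equation}\label{onsigma}
D^2U(\xi,\xi)\leq C|\xi|^2+CK|\rho_\xi|^2\quad\text{on }\Sigma\cap\B_R.
\end{equation}

\bigskip
\noindent
{\bf Step 2.} A power gain away from the boundary.

\medskip

We claim that, for some $R_1\geq c$:
\begin{equation}\label{gain}
D^2U(\xi,\xi)\leq CK^{11/12}\rho^{-1/2}|\xi|^2\quad\text{on }\B^+_{R_1}.
\end{equation}
Put $\delta:=K^{-1/3}$, $\sigma:=\rho+\delta$ and $\alpha:=-\ddbar\rho$. Define Hermitian metrics $h$ and $H$ by:
\[
h(\xi,\ov\eta):=\alpha(\xi,\ov\eta)+\frac{\rho_\xi\rho_{\ov\eta}}{\sigma},\qquad H:=e^Gh,\qquad G:=\frac12\log\sigma+\frac{\log K}{R^2}\,b_0.
\]
Thus $h$ is $\sigma$ times the metric $-\ddbar\log\sigma$ of Cheng-Yau \cite{CY}. We study the function:
\[
Q:=\kappa+|DU|^2,\qquad\kappa:=\max_{\xi\neq0}\frac{D^2U(\xi,\xi)}{H(\xi,\ov\xi)},
\]
on $\B_R^+$, where $R\geq c$ will be decreased once more below. On $\Sigma$, \eqref{onsigma} gives $\kappa\leq C\delta^{-1/2}+CK\delta^{1/2}$. On $\{|z|=R\}$ we have $e^G\geq\delta^{1/2}K$, so $\kappa\leq C\delta^{-1/2}$ there.

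Suppose that $Q$ attains its maximum at an interior point $x$ where $\kappa>0$. Let $\xi$ realize $\kappa(x)$, scaled so that $h(\xi,\ov\xi)=1$. At $x$, put $r:=\rho_\xi/\sigma$, so that:
\[
|\xi|\leq C,\qquad|r|\leq\sigma^{-1/2}.
\]
Choose $e\in\C^n$ with $\rho_e(x)=1$ and $|e|\leq C$. Let $Z_0$ be the affine holomorphic field with:
\[
Z_0(x)=\xi,\qquad Z_0'\eta=r\eta-\rho_{\xi\eta}(x)\,e.
\]
We compute the complex Hessian of $h(Z_0,\ov{Z_0})$ at $x$, in a direction $\eta$. First:
\begin{equation}\label{first}
\big(\alpha(Z_0,\ov{Z_0})\big)_{\eta\ov\eta}=|r|^2\alpha(\eta,\ov\eta)+O(\sigma^{-1/2}|\eta|^2).
\end{equation}
Next, the complex function $a:=Z_0^k\rho_k$ satisfies, at $x$:
\[
a=r\sigma,\qquad a_\eta=r\rho_\eta,\qquad a_{\ov\eta}=-\alpha(\xi,\ov\eta),\qquad a_{\eta\ov\eta}=-r\alpha(\eta,\ov\eta)+O(|\eta|^2).
\]
In particular $a_{\ov\eta}-r\rho_{\ov\eta}=-h(\xi,\ov\eta)$. Hence:
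\begin{equation}\label{second}
\begin{split}
\Big(\frac{|a|^2}{\sigma}\Big)_{\eta\ov\eta}
&=2\re(\ov r\,a_{\eta\ov\eta})-|r|^2\rho_{\eta\ov\eta}+\frac{|a_\eta-r\rho_\eta|^2+|a_{\ov\eta}-r\rho_{\ov\eta}|^2}{\sigma}\\
&=-|r|^2\alpha(\eta,\ov\eta)+\frac{|h(\xi,\ov\eta)|^2}{\sigma}+O(\sigma^{-1/2}|\eta|^2).
\end{split}
\end{equation}
The terms in $|r|^2$ cancel when we add \eqref{first} and \eqref{second}. We sum over a $g$-orthonormal basis of vectors $\eta$, and put $\Theta:=\sum_\eta|h(\xi,\ov\eta)|^2$. Since $h(\xi,\ov\xi)=1$, this gives:
\[
L\log h(Z_0,\ov{Z_0})\leq\Theta/\sigma+C\sigma^{-1/2}\cF.
\]
On the other hand, $LG\leq-\cF/(2\Lambda\sigma)$. The constant $C$ above does not depend on $R$ or $K$. So if $R$ is small and $K$ is large, then $\sigma$ is small enough on $\B_R^+$ that:
\begin{equation}\label{curv}
L\log H(Z_0,\ov{Z_0})\leq\Theta/\delta-\cF.
\end{equation}

The term $\Theta/\delta$ has the wrong sign, and we absorb it using $|DU|^2$. Because $\xi$ is an eigenvector, $D^2U(\xi,\eta)=\kappa\,\re H(\xi,\ov\eta)$ for all $\eta$. Equivalently:
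\[
(D_\xi U)_{\ov\eta}=\tfrac12\kappa e^Gh(\xi,\ov\eta).
\]
Let $U_\alpha$ denote the $2n$ real partial derivatives of $U$. By \eqref{var}, the Cauchy-Schwarz inequality and $e^{2G}\geq\delta$:
\begin{equation}\label{good}
L|DU|^2\geq2\sum_\alpha|\p U_\alpha|_g^2-C\cF\geq c\,\kappa^2\delta\,\Theta-C\cF.
\end{equation}

Let $Z$ be the normalization of $Z_0$ for $H$. At $x$ we have $|DG|\leq C/\delta$, since $\log K\leq C/\delta$. The formulas for $Z_0'$, $a_\eta$ and $a_{\ov\eta}$ give $|D(h(Z_0,\ov{Z_0}))|\leq C\sigma^{-1/2}$. Hence $\|Z\|\leq C/\delta$. The smooth function:
\[
\frac{D^2U(Z,Z)}{H(Z,\ov Z)}+|DU|^2
\]
is at most $Q$, with equality at $x$, so it has a local maximum there. Note that $H(Z,\ov Z)=e^G\geq\delta^{1/2}$ and $D^2U(Z,Z)>0$ at $x$. Combining \eqref{twist}, \eqref{var}, \eqref{curv} and \eqref{good}, we obtain:
\[
0\geq\big(\kappa-C\delta^{-5/2}\big)\cF+\kappa\big(c\,\kappa\delta-\delta^{-1}\big)\Theta.
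\]
Therefore $\kappa(x)\leq C\delta^{-5/2}$.

In all cases, we conclude that on $\B_R^+$:
\[
\kappa\leq C(\delta^{-5/2}+K\delta^{1/2})\leq CK^{5/6}.
\]
Choose $R_1\geq c$ such that $b_0\leq R^2/12$ on $\B^+_{R_1}$. There $H\leq CK^{1/12}\sigma^{-1/2}I$, and \eqref{gain} follows.

\bigskip
\noindent
{\bf Step 3.} Semiconcavity of the normal derivative.

\medskip

We regard $m$ as a function of $x'$, and claim that:
\begin{equation}\label{semi}
D^2m\leq CK^{47/48}I\quad\text{on }\Sigma\cap\B_{R_1/2}.
\end{equation}
Fix $q$ in this set and a unit vector $e'\in\R^{2n-1}$. Let $\tau$ be the tangent vector at $q$ lying over $e'$, and let $T$ be as in Step 1. Put $s:=|z-q|$ and $k:=D^2\rho_0(T,T)$, so that $\|k\|_{C^2}\leq C$. On $\B^+_{R_1}\cap\{s\leq R_1/2\}$, consider:
\[
W:=D^2v(T,T)-k(q)\,v_y-m(q)\big(k-k(q)\big).
\]
By \eqref{tt}, $W(q)=0$. Where $W\geq0$ we have $D^2U(T,T)\geq-C$, so \eqref{var} gives:
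\begin{equation}\label{LW}
LW\geq-C\cF\quad\text{on }\{W\geq0\}.
\end{equation}
This is enough to compare $W$ with non-negative barriers.

On $\Sigma$, the field $T$ is the sum of a tangent vector and $(D_T\rho_0)\p_y$. By \eqref{tt}, \eqref{T} and \eqref{mixed}, $D^2v(T,T)=mk+O(s^2+Ks^4)$ there. Hence:
\[
W=(m-m(q))(k-k(q))+O(s^2+Ks^4)\leq C(s^2+Ks^4)\quad\text{on }\Sigma.
\]
We also have $W\leq CK$, $L(s^2+Ks^4)\leq CK\cF$ and $L\rho\leq-c\cF$. A first application of the maximum principle thus gives, throughout the region:
\begin{equation}\label{rough}
W\leq C(s^2+Ks^4+K\rho).
\end{equation}

Now let $\epsilon:=\frac12R_1K^{-1/96}$, and consider the thin set $\{s\leq\epsilon,\ 0\leq\rho\leq\epsilon^4\}$. On the parts of its boundary where $\rho=0$ or $s=\epsilon$, \eqref{rough} gives $W\leq C(1+K\epsilon^2)s^2$. On the part where $\rho=\epsilon^4$, \eqref{gain} gives:
\[
W\leq CK^{11/12}\epsilon^{-2}=CK^{11/12}\epsilon^{-6}\rho.
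\]
Both $K\epsilon^2$ and $K^{11/12}\epsilon^{-6}$ are at most $CK^{47/48}$. By \eqref{LW} and the maximum principle, $W\leq CK^{47/48}b_q$ on the thin set. Therefore:
\[
W_y(q)\leq CK^{47/48}.
\]

It remains to relate this to $m$. The curve in $\Sigma$ through $q$ lying over the line in direction $e'$ has velocity $\tau$ and acceleration $-k(q)\p_y$ at $q$. So at $q$:
\begin{align*}
D^2m(e',e')&=D^3v(\tau,\tau,\p_y)-k\,v_{yy}\\
&=W_y-2D^2v(\tau,\p_yT)+m\,k_y.
\end{align*}
The last two terms are controlled, by \eqref{mixed}. This proves \eqref{semi}.

\bigskip
\noindent
{\bf Step 4.} The double normal derivative.

\medskip

Let $w:=v_y-m(0)-Dm(0)\cdot x'$. By \eqref{var} and \eqref{mixed}, $|w|\leq C$ and $|Lw|\leq C\cF$. By \eqref{semi}, $w\leq CK^{47/48}|z|^2$ on $\Sigma\cap\B_{R_1/4}$. So \eqref{hopf} gives $v_{yy}(0)\leq CK^{47/48}$. For the lower bound, note that $U_{n\ov n}\geq0$ and that the $\re z_n$ direction is tangent to $\Sigma$ at $0$. Thus $v_{yy}(0)\geq-C$ by \eqref{mixed}, which also bounds all the remaining second derivatives at $0$.
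\end{proof}

Next we carry the boundary estimate into the interior. It is important that the same weight appears on both sides.

\begin{proposition}\label{interior}
For every sufficiently large $A$:
\[
\sup_Me^{A\psi}|\nabla^2u|\leq C_A\Big(1+\sup_{\p M}e^{A\psi}|\nabla^2u|\Big).
\]
\end{proposition}

\begin{proof}
Let $\kappa$ now be the largest eigenvalue of the real Hessian $\nabla^2u$. The Laplacian of $u$ is bounded below, so $|\nabla^2u|\leq C(1+\max(\kappa,0))$. Since $\ti u+\psi$ is bounded, it suffices to bound $e^{-A\ti u}\kappa$ at an interior maximum point $x\notin\Sing(\psi)$ where $\kappa\geq1$.

Work in normal coordinates at $x$. Let $\xi$ be a unit eigenvector for $\kappa(x)$, and let $Z$ be its normalization for $H:=e^{A\ti u}\omega$. By Lemma \ref{gradient} and (b), $\|Z\|\leq CAe^{-(B+B_2)\psi}$. The function $\nabla^2u(Z,Z)/H(Z,\ov Z)$ has a local maximum at $x$, so \eqref{twist} and \eqref{super} give:
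\[
0\geq L\big(\nabla^2u(Z,Z)\big)+(A/C-C)\kappa\cF.
\]
In terms of the Christoffel symbols $\Gamma$ of $\omega$:
\[
\nabla^2u(Z,Z)=D^2U(Z,Z)-\e D^2\phi(Z,Z)-Du\cdot\Gamma(Z,Z).
\]
We apply $L$ to each term at $x$. For the first we use Lemma \ref{variation}, \eqref{amgm}, (b), and $D^2U(Z,Z)\geq-C$. For the second, $LZ=0$ gives the bound $C\|Z\|^2\cF$. For the third, $\Gamma(x)=0$ gives the bound $C(|\nabla^2u|+\|Z\||\nabla u|)\cF$. Altogether:
\[
L\big(\nabla^2u(Z,Z)\big)\geq-C\kappa\cF-CA^2e^{-B_5\psi}\cF,
\]
with $C$ and $B_5$ independent of $A$. For $A$ large, it follows that $\kappa\leq CA^2e^{-B_5\psi}$ at $x$. If also $A\geq B_5$, then $e^{-A\ti u}\kappa\leq C_A$ at $x$.
\end{proof}

We can now close the estimate. By Lemma \ref{gradient}, we may increase $B_1$ so that $|DU|\leq\Lambda$ holds in Lemma \ref{localize}. Let $N$ be as in Proposition \ref{boundary}, fix a large $A\geq\max(48NB_1,B_2)$, and put:
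\[
\cM:=1+\sup_Me^{A\psi}|\nabla^2u|.
\]
This is finite because $u$ is smooth. At a point $p\in\p M\setminus\Sing(\psi)$, Lemma \ref{localize} allows us to apply Proposition \ref{boundary} with $K=Ce^{-A\psi(p)}\cM$. We obtain:
\[
e^{A\psi(p)}|\nabla^2u|(p)\leq C+Ce^{(A/48-NB_1)\psi(p)}\cM^{47/48}\leq C\cM^{47/48}.
\]
Proposition \ref{interior} then gives $\cM\leq C\cM^{47/48}$, so $\cM\leq C$. Increasing $A$ absorbs the constant, and the theorem follows.
\end{proof}

\section{The Dirichlet Problem on Singular Spaces}\label{applications}

We now construct approximate solutions and weights to which Theorem \ref{main} applies with a uniform $B$.

\begin{proof}[Proof of Theorem \ref{stein}]
We work on a resolution $Y$ as in Section \ref{background}, on which $\nu=\mu\omega^n$. Put $F:=f\mu^{1/n}$. By a \emph{subsolution} we mean a bounded, continuous psh function $w$ on $\Omega_\reg$ which tends to $\vp$ at $\p\Omega$ and satisfies $(\ddbar w)^n\geq F^ne^{\lambda w}\omega^n$. One exists: apply (I) with right-hand side $e^{\lambda\sup\vp}f^n\nu$. This is our only use of local irreducibility.

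We first set up the approximation. By Sard's theorem, we can let $t\downarrow0$ along a sequence such that $-t$ is a regular value of $\varrho$ on $Y$. Then $M_t:=\{\varrho\leq-t\}\subset Y$ is compact with smooth boundary. Fix a smooth function $0\leq\vartheta\leq1$ on $\R$ which vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. With $\chi$ as in \eqref{chi}, put:
\[
F_t:=\vartheta(t\chi)F+t^2,
\]
and consider:
\begin{equation}\label{approx}
\begin{cases}
g_t^n=F_t^ne^{\lambda u_t}\omega^n,\qquad g_t:=t\omega+\ddbar u_t>0\quad\text{on }M_t,\\
u_t|_{\p M_t}=\vp.
\end{cases}
\end{equation}
We have $|\ddbar\vp|\leq C\beta$, and $\beta>0$ on the support of $\vartheta(t\chi)$. So for small $t$ and a large constant $A_t$, the function $\vp+A_t(\varrho+t)$ is a smooth subsolution of \eqref{approx}. By (II), \eqref{approx} has a smooth solution $u_t$.

Next we bound $u_t$. As $Y$ has no compact components, there is a smooth function $b$ near $\pi^{-1}(\ov\Omega)$ with $\tr_\omega\ddbar b=n$. Then $u_t+tb$ is subharmonic, so $u_t\leq C_0$ uniformly. Also, for $C$ large, $u_t+t\chi-\vp+C\varrho$ is psh on $M_t\setminus E$. It tends to $-\infty$ along $E$, and it is non-positive on $\p M_t$. Hence:
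\begin{equation}\label{upper}
u_t+t\chi\leq\vp-C\varrho.
\end{equation}

For the lower bound, let $w$ be any subsolution and let $s>0$. Suppose that $w+s\chi-u_t$ has a positive maximum at an interior point $x$ of $M_t$. Then $x\notin E$ and $w(x)\geq u_t(x)$. Apply (III) to $q=u_t-s\chi$. Since $g_t=\ddbar q+(t+s)\omega$, Minkowski's determinant inequality gives, at $x$:
\[
(F+t^2)e^{\lambda u_t/n}\geq F_te^{\lambda u_t/n}\geq Fe^{\lambda u_t/n}+t.
\]
This is impossible once $te^{\lambda C_0/n}<1$. Letting $s\to0$, and using that $w$ tends to $\vp$ at $\p\Omega$, we find:
\begin{equation}\label{lower}
u_t\geq w-o(1)\quad\text{on }M_t\setminus E,\text{ as }t\to0.
\end{equation}
In particular, $|u_t|\leq C$.

We now build the weight. Let:
\[
\cJ_t:=\frac{(-\varrho-t)\beta^n+n\sqrt{-1}\p\varrho\wedge\ov\p\varrho\wedge\beta^{n-1}}{\omega^n}.
\]
This is a smooth function on $Y$ with uniformly bounded gradient, and it is positive on $M_t\setminus E$. By Lemma \ref{fefferman}:
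\[
\ddbar\log\cJ_t\geq-C\omega\quad\text{on }M_t\setminus E.
\]
Fix $0<a\leq1$ with $a-1\leq a_j$ for all $j$. For small $c_0>0$, the standard cone metric:
\[
\omega_a:=\omega+c_0\sum_j\ddbar|s_j|^{2a}
\]
satisfies $\omega_a\geq\omega/2$ and $\omega_a^n\geq c\prod_j|s_j|^{2a-2}\omega^n$ outside $E$; see \cite{CGP}. Define:
\[
\psi_t:=\log\cJ_t+N\Big(\chi+c_0\sum_j|s_j|^{2a}\Big)-N'.
\]
For $N$ large we have $\ddbar\psi_t\geq\frac N2\omega_a$. Since $g_t^n\leq C\prod_j|s_j|^{2a-2}\omega^n$, condition (a) of Theorem \ref{main} holds for a fixed large $N$. We then choose $N'$ so that on $M_t$:
\[
e^{\psi_t+1}\leq\min(1,\cJ_t)\prod_j|s_j|^{2Nc_j}.
\]
Thus $\cJ_t$ and each $|s_j|$ are bounded below by a fixed power of $e^{\psi_t}$. Condition (b) follows, because $|\nabla\psi_t|$ and the derivatives of $F_t$ up to order two are bounded by fixed negative powers of $\cJ_t$ and the $|s_j|$. On $\p M_t$ we have $\cJ_t\leq C|d\varrho|^2_\omega$. Together with \eqref{beta}, this gives condition (c) for the defining function $\varrho+t$. Theorem \ref{main} therefore yields, with $A$ independent of $t$:
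\begin{equation}\label{uniform}
|\nabla u_t|+|\nabla^2u_t|\leq e^{-A\psi_t}\quad\text{on }M_t.
\end{equation}

We pass to the limit. The function $\cJ_0$ is positive on $\Omega^*$. So for any compact set $S\subset\Omega^*$, the $\psi_t$ are uniformly bounded on $S\cap M_t$ when $t$ is small. By \eqref{uniform}, a subsequence of the $u_t$ converges in $C^1_{\mathrm{loc}}(\Omega_\reg)$ to a psh function $u\in C^{1,1}_{\mathrm{loc}}(\Omega^*)$, which solves the equation in \eqref{DP}. By \eqref{upper} and \eqref{lower}, every subsolution $w$ satisfies:
\[
w\leq u\leq\vp-C\varrho.
\]
Hence $u$ is bounded and has boundary values $\vp$.

For uniqueness, let $w$ be another solution, so that $w\leq u$. For $s>0$, the open set $O:=\{u+s\chi-s>w\}$ is relatively compact in $\Omega_\reg$. By the comparison principle \cite{BT}:
\[
\int_O\big((\ddbar u)^n+s^n\omega^n\big)\leq\int_O\big(\ddbar(u+s\chi)\big)^n\leq\int_O(\ddbar w)^n\leq\int_O(\ddbar u)^n,
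\]
where the last inequality uses $w\leq u$ and $\lambda\geq0$. So $O$ is empty, and letting $s\to0$ gives $u=w$.

Finally, consider a point of $\Omega^*$ where $f>0$. Near it, $\det(u_{i\ov j})=\Phi^n$ with $\Phi$ positive and Lipschitz, and the eigenvalues of $(u_{i\ov j})$ lie in a compact subset of $(0,\infty)$. Thus $u$ solves the concave, uniformly elliptic equation:
\[
\inf_{P}P^{i\ov j}u_{i\ov j}=n\Phi,
\]
where $P$ ranges over a compact set of positive Hermitian matrices of determinant one. By the Evans-Krylov theorem and its local version at the boundary (see \cite{SS}), $u$ is $C^{2,\alpha}$ near the point. It is then smooth by Schauder theory.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KE}]
Apply Theorem \ref{stein} with $f=1$ and $\nu=|\sigma|^{2/r}$, where $\sigma$ generates $rK_X$. The logarithm of the local density of $\nu$ is pluriharmonic on the regular locus, so \eqref{DP} gives $\mathrm{Ric}(\ddbar u)=-\lambda\ddbar u$.
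\end{proof}

In the weakly pseudoconvex case the weight is given to us, and the only new task is to approximate the domain without losing the bound on the Levi form.

\begin{proof}[Proof of Theorem \ref{weak}]
Let $\omega=\ddbar|z|^2$, and let $\varrho$ be a smooth defining function for $\Omega$. At points $z\in\ov\Omega$ near the boundary, the hypothesis implies that for every unit vector $\xi$:
\[
\varrho_{\xi\ov\xi}\geq c|h|^k-C(|\varrho|+|\varrho_\xi|).
\]
Put $\varrho_t:=\varrho+te^{N|z|^2}$ and $M_t:=\{\varrho_t\leq0\}\subset\Omega$. On $\p M_t$ we have $|\varrho|=te^{N|z|^2}$. For a unit vector $\xi\in\ker\p\varrho_t$, we have $|\varrho_\xi|=|\varrho|x$, where $x:=N|\langle\xi,z\rangle|$. Therefore:
\[
(\varrho_t)_{\xi\ov\xi}\geq c|h|^k+|\varrho|\,(N+x^2-C-Cx)>c|h|^k,
\]
if $N$ is fixed and large. So for small $t$ the domain $M_t$ is strongly pseudoconvex, and by \cite{CKNS} there is a smooth solution of:
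\[
(t\omega+\ddbar u_t)^n=(f+t/2)^n\omega^n,\qquad t\omega+\ddbar u_t>0,\qquad u_t|_{\p M_t}=\vp.
\]
The $u_t$ are uniformly bounded above, since $u_t+t|z|^2$ is psh. As in the proof of \eqref{lower}, (III) shows that $u_t\geq w-o(1)$ for every $w$ in the family defining $u$. This family contains $w_0:=C_1|z|^2-C_2$ for suitable constants, so $|u_t|\leq C$.

The weight $\psi:=\log|h|^2+N_1|z|^2-N_2$, with $N_1$ and then $N_2$ large, satisfies (a), (b) and (c) of Theorem \ref{main} uniformly in $t$. Hence a subsequence of the $u_t$ converges on $\Omega\setminus\{h=0\}$ to a bounded psh solution:
\[
u_\infty\in C^{1,1}_{\mathrm{loc}}(\ov\Omega\setminus\{h=0\}).
\]
By the uniform gradient bound, $u_\infty=\vp$ on $\p\Omega\setminus\{h=0\}$. We have seen that $u\leq u_\infty$. Conversely, for $s>0$, the function $\max(u_\infty+s\psi,w_0)$ equals $w_0$ near $\{h=0\}$, and it belongs to the family defining $u$. Letting $s\to0$ gives $u=u_\infty$ outside $\{h=0\}$. Smoothness where $f>0$ follows as before.
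\end{proof}

\appendix

\section{Plurisubharmonicity of Fefferman's Determinant}

The function $\cJ_t$ of Section \ref{applications} is the determinant of Fefferman \cite{Fe} for the defining function $\varrho+t$, computed against $\omega^n$.

\begin{lemma}\label{fefferman}
There is a constant $C$, independent of $t\geq0$, such that $\ddbar\log\cJ_t\geq-C\omega$ at every point of $\{\varrho\leq-t\}\setminus E$ where $\cJ_t>0$.
\end{lemma}

\begin{proof}
Outside $E$, the form $\beta=\ddbar\varrho$ is a K\"ahler metric, and:
\[
\cJ_t=J\,\frac{\beta^n}{\omega^n},\qquad J:=-\varrho-t+|\p\varrho|_\beta^2.
\]
We can cover $\ov\Omega$ by finitely many local embeddings, in each of which $\beta$ is the restriction of a smooth K\"ahler metric on an open set of $\C^N$. By the Gauss equation, the bisectional curvature of $\beta$ is therefore bounded above:
\begin{equation}\label{gauss}
R(\eta,\ov\eta,\xi,\ov\xi)\leq C|\eta|_\beta^2|\xi|_\beta^2.
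\end{equation}
It need not be bounded below.

Choose normal coordinates for $\beta$ at the given point. There $\varrho_{i\ov j}=\delta_{ij}$, $\varrho_{i\ov jk}=0$ and $R_{i\ov jk\ov l}=-\varrho_{i\ov jk\ov l}$. Let $V$ be the vector with components $V^k=\varrho_{\ov k}$. The derivatives of $-\varrho$ cancel against the terms in the derivatives of $|\p\varrho|^2_\beta$ that contain $\varrho_{i\ov j}$, which leaves:
\[
J_\eta=\sum_k\varrho_{k\eta}V^k,\qquad J_{\eta\ov\eta}=\sum_k|\varrho_{k\eta}|^2+R(\eta,\ov\eta,V,\ov V).
\]
Since $\varrho\leq-t$, we have $|V|^2\leq J$. The Cauchy-Schwarz inequality then gives:
\[
(\log J)_{\eta\ov\eta}\geq R(\eta,\ov\eta,V,\ov V)/J.
\]
Take a unitary basis $e_1,\dots,e_n$ with $V$ proportional to $e_1$. We have $(\log\det\beta)_{\eta\ov\eta}=-\sum_kR(\eta,\ov\eta,e_k,\ov{e_k})$, and so:
\[
\big(\log(J\det\beta)\big)_{\eta\ov\eta}\geq-\Big(1-\frac{|V|^2}{J}\Big)R(\eta,\ov\eta,e_1,\ov{e_1})-\sum_{k\geq2}R(\eta,\ov\eta,e_k,\ov{e_k}).
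\]
Every curvature term now has a non-positive coefficient, so the right-hand side is at least $-nC|\eta|_\beta^2$ by \eqref{gauss}. The lemma follows, because $\beta\leq C\omega$ and the Ricci form of $\omega$ is bounded on $\pi^{-1}(\ov\Omega)$.
\end{proof}

\end{document}
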